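\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Variation bounds for spherical means on Heisenberg and M\'etivier groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $q$-variation of the Nevo--Thangavelu spherical means is bounded on $L^p(\HH^n)$, $n\ge2$, when $\frac{2n}{2n-1}<p<\infty$ and $q>\max\{2,\frac p{2n}\}$. This range is sharp up to the line $q=\frac p{2n}$, on which we obtain a restricted weak type estimate. The result extends to M\'etivier groups outside five pairs of dimensions. On $\HH^1$ the analogous statement is false: a random sum of wave packets shows that $q\ge\frac{6p}{p+6}$ is necessary.
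\end{abstract}

\maketitle

\section{Introduction}

A variation-norm inequality controls how a family of averages oscillates, and so carries more information than a maximal inequality. The subject began with L\'epingle's theorem on martingales \cite{Lep}. For $a=\{a_t\}$ and $1\le q<\infty$, put
\[
\|a\|_{v_q}=\sup_{N}\ \sup_{t_1<\dots<t_N}\Big(\sum_{i=1}^{N-1}|a_{t_{i+1}}-a_{t_i}|^q\Big)^{1/q}.
\]
The spherical maximal operator on $\R^d$ is bounded on $L^p$ exactly for $p>\frac d{d-1}$, by the theorems of Stein \cite{St} and Bourgain \cite{Bo}. Jones, Seeger and Wright \cite{JSW} showed that, for finite $p$ in this range, the $q$-variation of the spherical means is bounded on $L^p$ if $q>\max\{2,p/d\}$. They also showed that it is unbounded if $q\le2$ or $q<p/d$. Beltran, Oberlin, Roncal, Seeger and Stovall \cite{BORSS} added a restricted weak type bound at $q=p/d$ for $p>2d$ and $d\ge3$. Recently Ghosh and Shuin \cite{GS} found the sharp range for nondegenerate curves in $\R^3$, where wave packets at the scale $\lambda^{-1/3}$ produce an additional necessary condition.

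The purpose of this article is to solve the corresponding problem on Heisenberg groups, where the spheres have codimension two. Let $G=\R^d\times\R^m$, $m\geq 1$, have the group law
\[
(z,u)\cdot(\zeta,v)=(z+\zeta,\ u+v+z^TJ\zeta),\qquad z^TJ\zeta=(z^TJ_i\zeta)_{i=1}^m,
\]
where the $J_i$ are skew-symmetric. We assume that $G$ is a \emph{M\'etivier group}, that is, $J_\tau=\sum\tau_iJ_i$ is invertible for all $\tau\ne0$. The Heisenberg group $\HH^n$ has $d=2n$ and $m=1$. With $d\omega$ the normalised measure on $S^{d-1}$, define
\[
A_tf(x)=\int_{S^{d-1}}f\big(x\cdot(t\omega,0)\big)\,d\omega,\qquad V_q(\A f)(x)=\big\|\{A_tf(x)\}_{t>0}\big\|_{v_q}.
\]

These means were introduced by Nevo and Thangavelu \cite{NeT}. For $d>2$, the maximal theorem in the sharp range $p>\frac d{d-1}$ is due to M\"uller and Seeger \cite{MS}, and independently, on $\HH^n$, to Narayanan and Thangavelu \cite{NaT}. Ryu and Seeger \cite{RyS} extended it to all two-step groups, and Roos, Seeger and Srivastava \cite{RSS} proved $L^p$ improving bounds. On $\HH^1$ the maximal estimate was proved for radial functions in \cite{BGHS}; see \cite[Problem 7.4]{RS} for the general question. To our knowledge the range of the variational estimate
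\begin{equation}\label{main}
\|V_q(\A f)\|_{L^p(G)}\le C_{p,q}\|f\|_{L^p(G)}
\end{equation}
had not been determined on any of these groups. Our main result is the following. As usual, the inequalities are a priori estimates for Schwartz functions.

\begin{theorem}\label{thm:main}
Let $G$ be a M\'etivier group with $d\ge m+3$, for instance $\HH^n$ with $n\ge2$. Let $1\le p,q<\infty$.
\begin{enumerate}
\item[(i)] If $p>\frac d{d-1}$ and $q>\max\{2,\frac pd\}$, then \eqref{main} holds.
\item[(ii)] If $p>2d$, then $\|V_{p/d}(\A f)\|_{L^{p,\infty}}\le C_p\|f\|_{L^{p,1}}$.
\item[(iii)] If $p\le\frac d{d-1}$, or $q\le2$, or $q<\frac pd$, then \eqref{main} fails.
\end{enumerate}
\end{theorem}

By the Radon--Hurwitz theorem, the hypothesis $d\ge m+3$ excludes only the pairs $(d,m)=(2,1)$, $(4,2)$, $(4,3)$, $(8,6)$, $(8,7)$. The first exclusion is necessary.

\begin{theorem}\label{thm:H1}
If \eqref{main} holds on $\HH^1$, then $q\ge\frac{6p}{p+6}$. In particular, part (i) of Theorem~\ref{thm:main} is false on $\HH^1$ for every $3<p<6$.
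\end{theorem}

We prove no upper bounds in the five excluded cases, and we do not decide whether strong type holds at $q=p/d$.

We use the two ideas of \cite{GS}. The first is to localise dyadically, apply Sobolev embedding in $t$, and combine the scales with the sharp maximal function; this scheme comes from \cite{JSW,BORSS}. The second is to test the variation on a random sum of packets that focus on a common small set. That construction goes back to Beltran and Hickman \cite{BH}, and it gives Theorem~\ref{thm:H1}.

The scheme needs a space-time estimate that gains $d/p$ derivatives. Interpolating the $L^2$ bounds of \cite{MS} with $L^\infty$ gains only $(d-1)/p$. In $\R^d$ one can reach $d/p$ from an $L^2\to L^p$ estimate. On $G$ this route loses a power, because a function that focuses at a point lives in a thin neighbourhood of a horizontal plane. The new ingredient is the next theorem, in which $P_k$ are the Littlewood--Paley operators defined below, and
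\[
\kappa=\frac{d-m-2}2\ge\frac12,\qquad p_*=2+\frac2\kappa\le6<2d .
\]

\begin{theorem}\label{thm:sq}
Let $d\ge m+3$, $p_*<p<\infty$ and $k\ge1$. Then
\[
\Big\|\Big(\sum_{j\in\Z}\int_1^2|A_{2^jt}P_{k-j}f|^2+\big|2^{-k}\partial_t[A_{2^jt}P_{k-j}f]\big|^2\,dt\Big)^{1/2}\Big\|_{p}\lesssim2^{-kd/p}\|f\|_p .
\]
\end{theorem}

Its proof is a $TT^*$ argument on a level set, in the spirit of Tomas \cite{To} and of the density method of Heo, Nazarov and Seeger \cite{HNS}. A square function estimate for the wave propagator on $\HH^n$ was recently obtained in \cite{MNSS}. That is a different operator, since $A_t$ is not a function of the sub-Laplacian alone, and we do not use that result.

Section~\ref{sec:nec} proves part (iii), Section~\ref{sec:H1} proves Theorem~\ref{thm:H1}, and Section~\ref{sec:suff} proves Theorem~\ref{thm:sq} and parts (i) and (ii).

\subsection{Preliminaries}
We write $|x|$ for the Euclidean norm, $|(z,u)|_G=\max\{|z|,|u|^{1/2}\}$, and $B(x,\rho)=\{y:|x^{-1}y|_G<\rho\}$. The dilations $(z,u)\mapsto(tz,t^2u)$ are automorphisms, and $A_t$ commutes with left translations. The letter $M$ denotes an arbitrarily large exponent. For $e\in\R^d$, let
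\[
X_e=e\cdot\partial_\zeta+(\zeta^TJe)\cdot\partial_v
\]
be the left-invariant horizontal field in direction $e$. Let $X_1,\dots,X_d$ correspond to the standard basis, and put $\LL=-\sum X_i^2$.

By Hulanicki's theorem \cite{Hu}, if $\Phi$ is a Schwartz function then $\Phi(\LL)f=f*\psi$, where $\psi$ is a Schwartz function on $G$ with $\int\psi=\Phi(0)$. The operator $\Phi(4^{-k}\LL)$ has as its kernel the $L^1$-normalised dilate $\psi_k$ of $\psi$ at scale $2^{-k}$. Fix $\Phi_0\in C_c^\infty((-4,4))$ equal to $1$ on $[-1,1]$, and put
\[
Q_k=\Phi_0(4^{-k}\LL),\qquad P_k=Q_k-Q_{k-1}.
\]
Then $f=Q_{-j}f+\sum_{k\ge1}P_{k-j}f$, with uniform convergence. The operators $\widetilde P_k=Q_{k+1}-Q_{k-2}$ satisfy $P_k\widetilde P_k=P_k$. Interpolation between $p=2$ and $p=\infty$ gives
\begin{equation}\label{LP}
\sum_k\|\widetilde P_kf\|_p^p\lesssim\|f\|_p^p,\qquad2\le p<\infty .
\end{equation}

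For an interval $I$ put $\|a\|_{W_q(I)}=\sup_I|a|+\|a|_I\|_{v_q}$, and write $W_q=W_q([1,2])$. If $I$ is partitioned into intervals $I_j$, then $\|a\|_{W_q(I)}^q\lesssim\sum_j\|a\|_{W_q(I_j)}^q$. Applying this to $2^k$ equal subintervals of $[1,2]$ gives the Sobolev embedding
\begin{equation}\label{sob}
\|a\|_{W_q}\lesssim2^{k/q}\big(\|a\|_{L^q[1,2]}+2^{-k}\|a'\|_{L^q[1,2]}\big).
\end{equation}
Applying it to the intervals $[2^j,2^{j+1})$, after subtracting $e^{-4^j\LL}f$ on each, gives
\begin{equation}\label{red}
V_q(\A f)\lesssim\big\|\{e^{-4^j\LL}f\}_{j\in\Z}\big\|_{v_q}+S^0_qf+\sum_{k\ge1}S_q^kf,
\end{equation}
where
\[
S_q^0f=\Big(\sum_j\|A_{2^jt}Q_{-j}f-e^{-4^j\LL}f\|_{W_q}^q\Big)^{1/q},\qquad
S_q^kf=\Big(\sum_j\|A_{2^jt}P_{k-j}f\|_{W_q}^q\Big)^{1/q}.
\]

Let $q>2$ and $1<p<\infty$. The $q$-variation of a symmetric diffusion semigroup is bounded on $L^p$ \cite{JR,LMX}, which handles the first term in \eqref{red}. For $1\le t\le2$, the operator $A_tQ_0-e^{-\LL}$ and its $t$-derivative are convolutions with Schwartz functions of integral zero, uniformly in $t$. Since $\|a\|_{W_q}\lesssim|a(1)|+\int_1^2|a'|$, Minkowski's inequality and the Littlewood--Paley inequality on $G$ (see \cite{FS}) show that $S_q^0$ is bounded on $L^p$. Thus only the terms with $k\ge1$ remain.

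\section{Necessity of $p>\frac d{d-1}$, $q>2$ and $q\ge\frac pd$}\label{sec:nec}

\begin{prop}\label{prop:nec}
If \eqref{main} holds on a M\'etivier group, then $p>\frac d{d-1}$, $q>2$ and $q\ge\frac pd$.
\end{prop}

\begin{proof}
Let $g\in C_c^\infty(\R^d)$, and let $\eta\in C_c^\infty(\R^m)$ equal $1$ on the unit ball. Put $f(z,u)=g(z)\eta(u/R)$. Suppose that $|z|\le\rho$, $t\le\rho$ and $|u|\le R/2$, with $R\ge C\rho^2$. Then $A_tf(z,u)$ is the Euclidean spherical mean of $g$ with centre $z$ and radius $t$. Insert $f$ in \eqref{main}, cancel $R^{m/p}$, and let $\rho\to\infty$. It follows that the $q$-variation of the Euclidean spherical means is bounded on $L^p(\R^d)$. The three conditions now follow from the Euclidean results \cite{St,JSW} recalled above.
\end{proof}

\section{Necessity of $q\ge\frac{6p}{p+6}$ on $\HH^1$}\label{sec:H1}

Identify $\HH^1$ with $\mathbb C\times\R$, so that $z^TJ\zeta=\operatorname{Im}(\bar z\zeta)$. Let $\lambda$ be large and $r=\lambda^{-1/3}$. Choose smooth functions $a,\eta$ with values in $[0,1]$. We take $a$ supported in $[\frac14,4]$ and equal to $1$ on $[\frac12,3]$, and $\eta$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $\theta\in[0,1]$ and a small constant $c$, define
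\begin{align*}
g_\theta(\zeta,v)&=e^{i\lambda|\zeta|}a(|\zeta|)\,\eta\big(r^{-1}\arg(e^{-i\theta}\zeta)\big)\,\eta(r^{-2}v),\\
R_\theta&=\{(z,u):|\operatorname{Re}(e^{-i\theta}z)|\le cr,\ |\operatorname{Im}(e^{-i\theta}z)|\le cr^2,\ |u|\le cr^2\}.
\end{align*}
Let $t_j=1+j\pi/\lambda$ and $D_j=A_{t_{j+1}}-A_{t_j}$, for $0\le j<\lfloor\lambda/\pi\rfloor$.

\begin{lemma}\label{lem:packet}
If $c$ is small enough, then $|D_jg_\theta|\gtrsim r$ on $R_\theta$.
\end{lemma}

\begin{proof}
Rotations in $z$ are automorphisms that commute with $A_t$, so we may take $\theta=0$. Let $(z,u)\in R_0$ and $1\le t\le2$. The point $(\zeta,v)=(z,u)\cdot(te^{is},0)$ can lie in the support of $g_0$ only if $|s|\le2r$. For such $s$,
\[
ze^{-is}=\operatorname{Re}z+O(cr^3)+iO(cr^2).
\]
Since $\zeta=e^{is}(t+ze^{-is})$ and $v=u-t\operatorname{Im}(ze^{-is})$, we get
\[
|\zeta|=t+\operatorname{Re}z+O(cr^3),\qquad\arg\zeta=s+O(cr^2),\qquad v=O(cr^2).
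\]
As $\lambda r^3=1$, it follows that
\[
A_tg_0(z,u)=\frac r{2\pi}\,e^{i\lambda(t+\operatorname{Re}z)}\Big(\int\eta+O(c)\Big).
\]
The exponential changes sign between $t_j$ and $t_{j+1}$.
\end{proof}

For $\theta\in r\Z\cap[0,1]$ and $b\in r^2\Z\cap[0,r]$, put
\[
x_{\theta,b}=(ibe^{i\theta},0),\qquad f_{\theta,b}(y)=g_\theta(x_{\theta,b}^{-1}y),\qquad F=\sum_{\theta,b}\epsilon_{\theta,b}f_{\theta,b},
\]
where $\epsilon_{\theta,b}=\pm1$. The sum has about $r^{-2}$ terms.

\begin{lemma}\label{lem:input}
For every choice of signs, $\|F\|_p\lesssim r^{1/p}$.
\end{lemma}

\begin{proof}
If $f_{\theta,b}(\zeta,v)\ne0$, then
\[
|\zeta|\sim1,\qquad|\arg(e^{-i\theta}\zeta)|\lesssim r,\qquad|v+b\operatorname{Re}(e^{-i\theta}\zeta)|\le r^2 .
\]
Given $(\zeta,v)$, the second condition leaves $O(1)$ values of $\theta$, and the third then leaves $O(1)$ values of $b$. So $|F|\lesssim1$, and $F$ is supported where $|\zeta|\lesssim1$ and $|v|\lesssim r$.
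\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H1}]
By Proposition~\ref{prop:nec} we may assume $p,q>2$. The boxes $x_{\theta,b}R_\theta$ have measure about $r^5$. They all lie in $E=\{|z|\le2r,\ |u|\le2r^2\}$, which has measure about $r^4$. Choose the signs independently at random. By Lemma~\ref{lem:packet} and left invariance,
\[
\mathbb E\int_E\sum_j|D_jF|^2=\sum_{\theta,b}\sum_j\int_E|D_jf_{\theta,b}|^2\gtrsim r^{-2}\cdot\lambda\cdot r^2\cdot r^5=\lambda r^5 .
\]
Fix signs for which this lower bound holds. H\"older's inequality in $j$ and in $x$ gives
\[
\|V_q(\A F)\|_p\gtrsim|E|^{\frac1p-\frac12}\lambda^{\frac1q-\frac12}(\lambda r^5)^{\frac12}\sim\lambda^{\frac1q}r^{\frac12+\frac4p}.
\]
By Lemma~\ref{lem:input}, \eqref{main} forces $\lambda^{1/q}r^{1/2+3/p}\lesssim1$. Letting $\lambda\to\infty$ gives $\frac1q\le\frac16+\frac1p$.
\end{proof}

\section{Proof of the sufficiency part of Theorem~\ref{thm:main}}\label{sec:suff}

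Throughout this section $d\ge m+3$.

\subsection{Preparatory results}
Let $\chi\in C_c^\infty(\{\frac12<|\zeta|<3\})$. Let $\varphi$ be a function on $\R^{1+m}$ whose Fourier transform $\beta$ is smooth and supported in $\{\frac12\le|\xi|\le2\}$. For $\lambda\ge1$ write $\varphi_\lambda=\lambda^{1+m}\varphi(\lambda\,\cdot)$. A \emph{model operator of frequency $\lambda$} is an operator of the form
\[
Tf(x)(s)=\int_Gf\big(x\cdot(\zeta,v)\big)\,\chi(\zeta)\,\varphi_\lambda\big(\tfrac12|\zeta|^2-s,\,v\big)\,d\zeta\,dv,\qquad s\in\R .
\]
We regard $Tf(x)$ as an element of $H=L^2(\R)$. The operator $T$ commutes with left translations, and $\|Tf(x)\|_H\lesssim\|f\|_\infty$. All constants will depend on finitely many derivatives of $\chi$ and $\beta$.

We first record where $T$ is localised. Put
\[
\Omega_r=\{|z|\le\min(r,6),\ |u|\le r\},\qquad\Sigma_r=\{|\zeta|\le9,\ |v|\le Cr\},
\]
so that $|\Sigma_r|\lesssim r^m$. For $x=(z,u)$ and $y=(\zeta,v)$ we have $x^{-1}y=(\zeta-z,\ v-u-z^TJ\zeta)$. If $C$ is large, the decay of $\varphi$ therefore gives
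\begin{equation}\label{tail}
\big\|T(f\one_{G\setminus x_0\Sigma_r})(x)\big\|_H\lesssim(\lambda r)^{-M}\|f\|_\infty,\qquad x\in x_0\Omega_r,\quad r\ge\lambda^{-1}.
\end{equation}

Next, write $\xi=(\sigma,\tau)\in\R\times\R^m$ and $N_\xi=\sigma I+J_\tau^T$. By skew-symmetry and the M\'etivier condition,
\begin{equation}\label{met}
|N_\xi z|^2=\sigma^2|z|^2+|J_\tau z|^2\sim|\xi|^2|z|^2 .
\end{equation}
With $f^\tau(\zeta)=\int f(\zeta,v)e^{i\tau\cdot v}dv$, Fourier inversion gives
\begin{equation}\label{four}
Tf(z,u)(s)=c\int\beta(\xi/\lambda)e^{i(\frac\sigma2|z|^2-\sigma s-\tau\cdot u)}\int\chi(\zeta-z)f^\tau(\zeta)e^{i(\frac\sigma2|\zeta|^2-N_\xi z\cdot\zeta)}\,d\zeta\,d\xi .
\end{equation}

\begin{lemma}\label{lem:L2}
For all $z_0\in\R^d$ and $r>0$,
\[
\int_{|z-z_0|\le r}\int_{\R^m}\|Tf(z,u)\|_H^2\,du\,dz\lesssim\lambda^{1-d}\min(r,1)\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
By left invariance take $z_0=0$. If $r\le\frac14$, we may assume that $f$ is supported in $|\zeta|\ge\frac14$. Write $\chi(\zeta-z)$ as a Fourier integral. Each exponential only modulates $f$ and $Tf$, so by Minkowski's inequality we may omit $\chi$ from \eqref{four}. Apply Plancherel's theorem in $(s,u)$ and substitute $y=N_\xi z$. By \eqref{met}, it remains to bound
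\[
\lambda^{-d}\int_{\R^m}\int_{|\sigma|\le2\lambda}\int_{|y|\le C\lambda r}\Big|\int f^\tau(\zeta)e^{i(\frac\sigma2|\zeta|^2-y\cdot\zeta)}d\zeta\Big|^2dy\,d\sigma\,d\tau .
\]
Plancherel's theorem in $y$ gives the bound $\lambda^{1-d}\|f\|_2^2$.

For $r\le\frac14$ we use the argument behind Kato smoothing for the Schr\"odinger equation (see \cite{Sj}). Split $f^\tau$ into $2d$ pieces, on each of which $\pm\zeta_i\gtrsim1$ for one index $i$ and one sign. On such a piece we may replace $\zeta_i$ by $\frac12|\zeta|^2$ as a variable, with bounded inverse Jacobian. For fixed $y_i$, Plancherel's theorem bounds the integral over $\sigma$ and the other coordinates of $y$ by $C\|f^\tau\|_2^2$. Integration over $|y_i|\le C\lambda r$ gives $\lambda^{1-d}r\|f\|_2^2$.
\end{proof}

Let $T_x:L^2(G)\to H$ be the operator $f\mapsto Tf(x)$. Then $TT^*$ has the operator-valued kernel $T_xT_{x'}^*$.

\begin{lemma}\label{lem:decay}
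Let $x=(z,u)$ and $x'=(z',u')$. Then $T_xT_{x'}^*=0$ if $|z-z'|>6$, and always
\[
\|T_xT_{x'}^*\|_{H\to H}\lesssim\lambda^m\big(1+\lambda|x^{-1}x'|\big)^{-m-\kappa}.
\]
\end{lemma}

\begin{proof}
Take $x'=0$. After the Fourier transform in $s$, formula \eqref{four} shows that $T_xT_0^*$ has the kernel $c\,e^{i\sigma|z|^2/2}K(\sigma,\sigma')$, where
\[
K(\sigma,\sigma')=\int\beta\big(\tfrac\sigma\lambda,\tfrac\tau\lambda\big)\overline{\beta\big(\tfrac{\sigma'}\lambda,\tfrac\tau\lambda\big)}\,e^{-i\tau\cdot u}\,I(b,N_{(\sigma,\tau)}z)\,d\tau,\qquad b=\sigma-\sigma',
\]
and
\[
I(b,w)=\int\chi_z(\zeta)e^{i(\frac b2|\zeta|^2-w\cdot\zeta)}d\zeta,\qquad\chi_z(\zeta)=\chi(\zeta-z)\overline{\chi(\zeta)} .
\]
The cutoff $\chi_z$ vanishes for $|z|>6$. Put $\rho=\lambda|z|$. In each case below we finish with Schur's test in $(\sigma,\sigma')$.

Integrating first in $\tau$, we have
\[
K(\sigma,\sigma')=\lambda^m\int\chi_z(\zeta)e^{i\frac b2|\zeta|^2}e^{-i\sigma z\cdot\zeta}\,\Psi\big(\lambda(u+z^TJ\zeta)\big)\,d\zeta,
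\]
where $\Psi$ is Schwartz uniformly in $\sigma,\sigma'$, and $|\sigma|\le2\lambda$. Each $\zeta$-derivative of the last two factors costs $O(\rho)$, and $|\zeta|\sim1$. Integration by parts gives
\[
|K(\sigma,\sigma')|\lesssim\lambda^m\Big(1+\frac{|b|}{1+\rho}\Big)^{-2}.
\]
If $|u|\ge C|z|$, there is a further factor $(1+\lambda|u|)^{-M}$. This proves the lemma when $\lambda|x|\lesssim1$, and also when $|u|\ge C|z|$.

We may now assume that $\rho$ is large and $\rho\sim\lambda|x|$. By \eqref{met}, the vector $w=N_{(\sigma,\tau)}z$ has length about $\rho$. Unless $|b|\sim\rho$, the phase of $I$ has gradient of size $|b|+\rho$, and so $|K|\lesssim\lambda^m(|b|+\rho)^{-M}$. If $|b|\sim\rho$, completing the square gives
\[
I(b,w)=|b|^{-d/2}e^{-i|w|^2/(2b)}g(w/b),
\]
where $g$, a constant multiple of $e^{i\Delta/(2b)}\chi_z$, is Schwartz uniformly in $b$ and $z$. Substitute $\tau=\lambda\tau'$. By \eqref{met},
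\[
|K(\sigma,\sigma')|=\lambda^m|b|^{-d/2}\Big|\int\alpha(\tau')\exp\Big(-i\frac{\lambda^2|J_{\tau'}z|^2}{2b}-i\lambda\tau'\cdot u\Big)d\tau'\Big|.
\]
Here $\alpha$ is supported in $|\tau'|\le2$ and has bounded derivatives, because $\lambda|z|/|b|\sim1$. The phase is quadratic, and all eigenvalues of its Hessian have modulus about $\rho$. So the integral is $O(\rho^{-m/2})$, and $|K|\lesssim\lambda^m\rho^{-(d+m)/2}$. Schur's test gives the bound $\lambda^m\rho^{1-(d+m)/2}=\lambda^m\rho^{-m-\kappa}$.
\end{proof}

The next proposition is the main step. The density of a level set is controlled by the norm of $T$ restricted to that set, and this norm is in turn controlled by the density.

\begin{prop}\label{prop:level}
Let $f\in L^2(G)$ with $\|f\|_\infty\le1$, and let $U=\{x:\|Tf(x)\|_H>h\}$. Then
\[
|U|\lesssim\lambda^{-d}h^{-p_*}\|f\|_2^2 .
\]
Consequently, $\|T\|_{L^p(G)\to L^p(G;H)}\lesssim\lambda^{-d/p}$ for $p_*<p<\infty$.
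\end{prop}

\begin{proof}
We may assume $h\lesssim1$, since otherwise $U$ is empty. Put
\[
\Lambda=\|\one_UT\|^2_{L^2(G)\to L^2(G;H)}=\|\one_UTT^*\one_U\|,\qquad R=C_0h^{-2/\kappa},
\]
where $C_0$ is a large constant. By Lemma~\ref{lem:L2}, $\Lambda$ is finite.

Let $r\ge R/\lambda$ and $x_0\in G$. If $C_0$ is large, the left side of \eqref{tail} is at most $h/2$. Hence $\|T(f\one_{x_0\Sigma_r})\|_H>h/2$ on $U\cap x_0\Omega_r$, and Chebyshev's inequality gives
\begin{equation}\label{dens}
|U\cap x_0\Omega_r|\le4h^{-2}\Lambda\,\|f\one_{x_0\Sigma_r}\|_2^2\lesssim h^{-2}\Lambda\,r^m .
\end{equation}

Now tile $\R^d$ by cubes $Q$ of side $R/\lambda$. Split the kernel of $\one_UTT^*\one_U$ into two parts. The near part consists of the pairs $(x,x')$ for which $z$ and $z'$ lie in equal or touching cubes. By Lemma~\ref{lem:L2}, it has norm at most
\[
3^d\sup_Q\|\one_{Q\times\R^m}T\|^2\lesssim\lambda^{-d}R .
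\]
On the far part $|x^{-1}x'|\ge R/\lambda$. By Schur's test, Lemma~\ref{lem:decay} and \eqref{dens}, its norm is at most a constant times
\[
\sum_{r=2^iR/\lambda,\ i\ge1}\lambda^m(\lambda r)^{-m-\kappa}\sup_{x}|U\cap x\Omega_r|\lesssim h^{-2}R^{-\kappa}\Lambda=C_0^{-\kappa}\Lambda .
\]
The implicit constants do not depend on $C_0$. For large $C_0$ we can therefore absorb the far part, and we obtain $\Lambda\lesssim\lambda^{-d}h^{-2/\kappa}$. Since $|U|\le h^{-2}\Lambda\|f\|_2^2$, the first claim follows.

If $|f|\le\one_E$ and $p>p_*$, integration over $0<h\lesssim1$ gives $\|Tf\|_{L^p(H)}^p\lesssim\lambda^{-d}|E|$. Marcinkiewicz interpolation between two such exponents gives the second claim.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $B$ be a ball of radius $\rho\le1$. Then
\[
\frac1{|B|}\int_B\|Tf\|_H\lesssim\min\{1,(\lambda\rho)^{-1}\}\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
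We may assume $\lambda\rho\ge1$ and $B=B(0,\rho)\subset\Omega_\rho$. By \eqref{tail}, we may also assume that $f$ is supported in $\Sigma_\rho$. By \eqref{four}, $Tf$ has frequency $O(\lambda)$ in $u$. Bernstein's inequality and Lemma~\ref{lem:L2} give
\[
\rho^{-d}\int_{|z|\le\rho}\sup_u\|Tf(z,u)\|_H^2\,dz\lesssim\rho^{-d}\lambda^m\lambda^{1-d}\rho\,|\Sigma_\rho|\,\|f\|_\infty^2\lesssim(\lambda\rho)^{m+1-d}\|f\|_\infty^2 .
\]
As $d-m-1\ge2$, the lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

We return to the spherical means. For $k\ge1$, let $\TT^kf(x)$ denote either of the functions
\[
t\mapsto A_tP_kf(x),\qquad t\mapsto2^{-k}\partial_tA_tP_kf(x),
\]
and let $\|\cdot\|$ denote the norm of $L^2[1,2]$.

\begin{prop}\label{prop:single}
The following estimates hold uniformly in $k\ge1$.
\begin{enumerate}
\item[(a)] $\big\|\,\|\TT^kf\|\,\big\|_2\lesssim2^{-k(d-1)/2}\|f\|_2$.
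\item[(b)] $\big\|\,\|\TT^kf\|\,\big\|_p\lesssim2^{-kd/p}\|f\|_p$ for $p_*<p<\infty$.
\item[(c)] For a ball $B$ of radius $2^{-\nu}\le1$,
\[
\frac1{|B|^2}\int_B\int_B\|\TT^kf(y)-\TT^kf(y')\|\,dy\,dy'\lesssim2^{-|k-\nu|}\|f\|_\infty .
\]
\item[(d)] $|\TT^kf(x)(t)|\lesssim\|f\|_\infty$. If $f$ vanishes on $B(x,R)$ with $R\ge C$, there is a further factor $(2^kR)^{-M}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $t\mapsto(t\omega,0)$ is a one-parameter subgroup, $\partial_t[g(x\cdot(t\omega,0))]=(X_\omega g)(x\cdot(t\omega,0))$. So $\TT^kf(x)(t)$ is an average over $\omega$ of $(f*\psi^\omega_k)(x\cdot(t\omega,0))$, where the $\psi^\omega$ form a bounded family of Schwartz functions. This gives (d).

For the other parts, take $\chi=1$ near $\{1\le|\zeta|\le2\}$ and decompose the Dirac mass on $\R^{1+m}$ dyadically in frequency. Polar coordinates give
\begin{equation}\label{exp}
A_tg(x)=c\,t^{2-d}\sum_{l\ge0}T^{(l)}g(x)(t^2/2),\qquad1\le t\le2 .
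\end{equation}
For $l\ge1$, $T^{(l)}$ is a model operator of frequency $2^l$. The operator $T^{(0)}$ has the same form with $\lambda=1$ and $\beta$ supported in a ball. It has a Schwartz kernel, so it trivially satisfies the $L^p$ bounds above and Lemma~\ref{lem:ball}.

Let $T$ have frequency $\lambda$. We write $T'$ and $T'_i$ for sums of boundedly many operators of the same type and frequency, with cutoffs bounded independently of $\lambda$. We claim that
\begin{gather}
\partial_sTg=\lambda T'g,\qquad X_iTg=\lambda T'g,\qquad TX_ig=\lambda T'g,\label{up}\\
Tg=\lambda^{-1}\Big(T'_0g+\sum_{i=1}^dT_i'X_ig\Big),\label{down}
\end{gather}
where \eqref{down} is not claimed for $T^{(0)}$.

In \eqref{up}, the derivative falls on the kernel as $\partial_s$, as a right-invariant field, or as a left-invariant field. These fields have polynomial coefficients in $\zeta$, which are absorbed into $\chi$.

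For \eqref{down}, use the support of $\beta$ to write $\varphi=\sum_{i=0}^m\partial_i\varphi^i$, with $\widehat{\varphi^i}$ supported in the same annulus. By \eqref{met}, the vectors $\zeta,J_1^T\zeta,\dots,J_m^T\zeta$ are linearly independent for $\zeta\neq0$. Let $e_0(\zeta),\dots,e_m(\zeta)$ be a smooth dual system. Then
\[
\varphi_\lambda\big(\tfrac12|\zeta|^2-s,v\big)=\lambda^{-1}\sum_{i=0}^mX_{e_i(\zeta)}\Big[\varphi^i_\lambda\big(\tfrac12|\zeta|^2-s,v\big)\Big],
\]
and integration by parts proves \eqref{down}.

If $l\le k$, write $P_k=(4^{-k}\LL)^M\Phi_M(4^{-k}\LL)$ with $\Phi_M\in C_c^\infty$, and apply the last identity in \eqref{up} $2M$ times. If $l>k$, apply \eqref{down} $2M$ times, and note that each derivative of $P_kf$ costs $2^k$. In both cases $T^{(l)}P_k$ equals $2^{-M|k-l|}$ times a sum of $O_M(1)$ operators $T'P'$. Here $T'$ has frequency $2^l$, and $P'$ is a convolution operator whose kernel has bounded $L^1$ norm.

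Insert this in \eqref{exp} and sum over $l$, using \eqref{up} for the $t$-derivative. Lemma~\ref{lem:L2} gives (a), Proposition~\ref{prop:level} gives (b), and Lemma~\ref{lem:ball} gives (c) for $\nu\le k$. By \eqref{up} we also get $\|X_i\TT^kf(x)\|\lesssim2^k\|f\|_\infty$. Any two points of $B$ are joined by a horizontal path of length $O(2^{-\nu})$, so (c) follows for $\nu>k$.
\end{proof}

\subsection{Combining the scales}
The following argument adapts the sharp function method of \cite{BORSS,GS}. The decay in Proposition~\ref{prop:single}(c) prevents the loss of a factor $k$, which matters for the endpoint.

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Fix $k$. Let $\TT_j$ be the dilate of $\TT^k$ to the scale $2^j$, so that $\TT_jf$ is $A_{2^jt}P_{k-j}f$ or $2^{-k}\partial_t[A_{2^jt}P_{k-j}f]$. Since $\TT_j=\TT_j\widetilde P_{k-j}$, parts (a) and (b) of Proposition~\ref{prop:single}, together with \eqref{LP}, give
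\begin{align}
\sum_j\big\|\,\|\TT_jf\|\,\big\|_2^2&\lesssim2^{-k(d-1)}\|f\|_2^2,\label{sum2}\\
\sum_j\big\|\,\|\TT_jf\|\,\big\|_{p_0}^{p_0}&\lesssim2^{-kd}\|f\|_{p_0}^{p_0},\qquad p_*<p_0<\infty .\label{sump}
\end{align}
Put $F=(\sum_j\|\TT_jf\|^2)^{1/2}$, which belongs to $L^2$. The Fefferman--Stein inequality on the space of homogeneous type $G$ gives $\|F\|_p\lesssim\|F^\#\|_p$. Moreover $F^\#\lesssim\mathcal Gf+\sum_{\nu\ge1}U_\nu f$, where, with $B_i=B(x,2^i)$,
\begin{align*}
\mathcal Gf(x)&=\sup_{i\in\Z}\frac1{|B_i|}\int_{B_i}\Big(\sum_{j\le i}\|\TT_jf(y)\|^2\Big)^{1/2}dy,\\
U_\nu f(x)&=\sup_{i\in\Z}\frac1{|B_i|^2}\int_{B_i}\int_{B_i}\|\TT_{i+\nu}f(y)-\TT_{i+\nu}f(y')\|\,dy\,dy' .
\end{align*}

\smallskip\noindent\textbf{Estimate for $\mathcal G$.}
By \eqref{sum2} and the Hardy--Littlewood maximal theorem, $\mathcal G$ has $L^2$ norm $O(2^{-k(d-1)/2})$. The same bound holds on $L^\infty$. To see this, split $f$ into its parts inside and outside $B(x,C2^i)$. The first part is handled by the Cauchy--Schwarz inequality and \eqref{sum2}. By (d), the second contributes at most $C\sum_{j\le i}2^{-M(k+i-j)}\|f\|_\infty$. Since $p>p_*>\frac{2d}{d-1}$, interpolation gives
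\[
\|\mathcal Gf\|_p\lesssim2^{-k(d-1)/2}\|f\|_p\le2^{-kd/p}\|f\|_p .
\]

\smallskip\noindent\textbf{Estimate for $U_\nu$.}
Fix $p_0\in(p_*,p)$. The function $U_\nu f$ is dominated by the Hardy--Littlewood maximal function of $\sup_j\|\TT_jf\|$. So \eqref{sump} gives $\|U_\nu f\|_{p_0}\lesssim2^{-kd/p_0}\|f\|_{p_0}$. By (c) and dilation, $\|U_\nu f\|_\infty\lesssim2^{-|k-\nu|}\|f\|_\infty$. Interpolation gives
\[
\|U_\nu f\|_p\lesssim2^{-kd/p}\,2^{-|k-\nu|(1-p_0/p)}\|f\|_p .
\]
Summing over $\nu$ completes the proof.
\end{proof}

\begin{prop}\label{prop:Sq}
Let $k\ge1$.
\begin{enumerate}
\item[(a)] If $2\le q<\infty$ and $\frac12p_*q<p<\infty$, then $\|S_q^kf\|_p\lesssim2^{k(\frac1q-\frac dp)}\|f\|_p$.
\item[(b)] If $\frac d{d-1}<p<2d$, then $\|S_2^kf\|_p\lesssim2^{-\varepsilon k}\|f\|_p$ for some $\varepsilon=\varepsilon(p)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Interpolate Theorem~\ref{thm:sq}, at the exponent $2p/q>p_*$, with the uniform bound in Proposition~\ref{prop:single}(d). This gives
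\[
\Big\|\Big(\sum_j\int_1^2|\TT_jf|^q\,dt\Big)^{1/q}\Big\|_p\lesssim2^{-kd/p}\|f\|_p ,
\]
and (a) follows from \eqref{sob}.

By \eqref{sob} and \eqref{sum2},
\begin{equation}\label{S2}
\|S_2^kf\|_2\lesssim2^{-k(d-2)/2}\|f\|_2 .
\end{equation}
Since $2d>p_*$, part (a) shows that $S_2^k$ is bounded on $L^{2d}$ uniformly in $k$. Interpolation proves (b) for $2\le p<2d$.

For $p<2$ we use Calder\'on--Zygmund theory with values in $\ell^2(W_2)$. If $P_kf=f*\psi_k$, the kernel at scale $j=0$ is $K(x)(t)=\int\psi_k(x\cdot(t\omega,0))\,d\omega$. From $\|a\|_{W_2}\lesssim\int_1^2(|a|+|a'|)$ and the formula for $\partial_t$ used above, we get
\begin{gather*}
\int\|K(x)\|_{W_2}\,dx\lesssim2^k,\qquad\int\|K(y^{-1}x)-K(x)\|_{W_2}\,dx\lesssim4^k|y|_G,\\
\int_{|x|_G\ge R}\|K(x)\|_{W_2}\,dx\lesssim R^{-1}\qquad(R\ge C).
\end{gather*}
Let $K_j$ be the dilate of $K$ to the scale $2^j$, and put $r_j=2^{-j}|y|_G$. Then
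\[
\sum_j\int_{|x|_G\ge C'|y|_G}\|K_j(y^{-1}x)-K_j(x)\|_{W_2}\,dx\lesssim\sum_{r_j\le1}\min(2^k,4^kr_j)+\sum_{r_j>1}r_j^{-1}\lesssim k2^k .
\]
This is H\"ormander's condition, so $S_2^k$ is of weak type $(1,1)$ with constant $O(k2^k)$. Interpolation with \eqref{S2} gives
\[
\|S_2^kf\|_p\lesssim k\,2^{k(\frac dp-d+1)}\|f\|_p,\qquad1<p<2 .
\]
The exponent is negative when $p>\frac d{d-1}$.
\end{proof}

\subsection{Proof of sufficiency in Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (iii) is Proposition~\ref{prop:nec}. In parts (i) and (ii) we have $q>2$, so by \eqref{red} it suffices to estimate $\sum_{k\ge1}S_q^kf$. Note that $S_q^kf$ decreases as $q$ increases.

\smallskip\noindent\textbf{Case 1: $\frac d{d-1}<p<2d$ and $q>2$.}
Sum the bounds of Proposition~\ref{prop:Sq}(b).

\smallskip\noindent\textbf{Case 2: $p\ge2d$ and $q>p/d$.}
Since $p_*<2d$, we can choose $q_1$ with $p/d<q_1<\min\{q,2p/p_*\}$. Proposition~\ref{prop:Sq}(a) applies to $(p,q_1)$ with a negative exponent, and we sum over $k$. This completes the proof of (i).

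\smallskip\noindent\textbf{Case 3: $p>2d$ and $q=p/d$.}
We use Bourgain's summation argument \cite{Bo85}, as in \cite{BORSS}. Choose $p_\pm$ with $\frac12p_*q<p_-<p<p_+<\infty$. Proposition~\ref{prop:Sq}(a) gives
\[
\|S_q^kf\|_{p_\pm}\lesssim2^{kd(\frac1p-\frac1{p_\pm})}\|f\|_{p_\pm}.
\]
Let $|f|\le\one_E$ and $\alpha>0$, and define the real number $k_0$ by $2^{k_0d/p}=\alpha$. Estimate the terms with $k\le k_0$ in $L^{p_+}$, and those with $k>k_0$ in $L^{p_-}$. Chebyshev's inequality yields
\[
\Big|\Big\{\sum_{k\ge1}S_q^kf>\alpha\Big\}\Big|\lesssim\sum_\pm\alpha^{-p_\pm}2^{k_0d(p_\pm/p-1)}|E|=2\alpha^{-p}|E| .
\]
Since $p>1$, this restricted weak type bound extends to a bound from $L^{p,1}$ to $L^{p,\infty}$. This proves (ii).
\end{proof}

\end{document}
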